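\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill\rule{4pt}{7pt}}
\def\haf{\mathrm{haf}}
\def\Im{\mathrm{Im}\,}
\def\HH{\mathbb{H}}
\def\RR{\mathcal{R}}
\def\one{\mathbf{1}}
\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf On a conjecture concerning the zeros of monotone hafnians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} The $r$-Eulerian polynomials are permanents of monotone matrices, and the monotone column permanent theorem explains why their zeros are real. In 2000 Haglund conjectured an analogue for perfect matchings: if $A$ is a monotone symmetric matrix and $J$ is the all-ones matrix, then $\haf(zJ+A)$ has only real zeros. We prove this for all monotone Monge matrices, which form a full-dimensional cone in every order. More generally, it suffices that $A$ become Monge after one index is deleted. We also show that the conjecture is equivalent to a Heilmann--Lieb theorem for edge weights of both signs, and we obtain such a theorem for monotone Monge weights. The conjecture in full generality remains open.

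\section{Introduction}

Write $[n]=\{1,2,\ldots,n\}$, and let $\mathfrak{S}_n$ be the symmetric group on $[n]$. For $r\ge1$ and $\pi\in\mathfrak{S}_n$, put
$$
\mathrm{rdes}(\pi)=|\{i\mid \pi_i\ge\pi_{i+1}+r\}|,\qquad
\mathrm{exc}_r(\pi)=|\{i\mid \pi_i>i\ge r\}|.
$$
The first statistic is due to Rawlings \cite{Raw} and the second to Liu \cite{Liu}. Huang, Lin and Yan \cite{HLY} proved that they are equidistributed, even jointly with the $r$-major index on one side and the $r$-level Denert statistic on the other. In particular,
$$
\sum_{\pi\in\mathfrak{S}_n}t^{\mathrm{rdes}(\pi)}
=\sum_{\pi\in\mathfrak{S}_n}t^{\mathrm{exc}_r(\pi)}
=\mathrm{per}\big(J+(t-1)B\big),
$$
where $J$ is the all-ones matrix and $B$ is the $0$-$1$ matrix whose ones are at the positions $(i,j)$ with $j>i\ge r$. For example, for $n=3$ and $r=2$ all three expressions equal $4+2t$.

The rows of $B$ are monotone, and this alone forces the zeros to be real. Haglund, Ono and Wagner \cite{HOW} conjectured that $\mathrm{per}(zJ+A)$ has only real zeros whenever the columns of the real matrix $A$ are weakly decreasing. Br\"and\'en, Haglund, Visontai and Wagner \cite{BHVW} proved this. Their proof treats the columns independently of one another, which is not possible for a symmetric matrix.

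For a symmetric matrix $A=(a_{ij})$ of order $m$, the {\em $k$-th matching number} is
$$
m_k(A)=\sum_{M}\prod_{\{i,j\}\in M}a_{ij},
$$
where $M$ runs over the sets of $k$ disjoint two-element subsets of $[m]$. The {\em matching polynomial} of $A$ is $\mu_A(x)=\sum_k m_k(A)x^k$. If $m=2n$, the {\em hafnian} of $A$ is $\haf(A)=m_n(A)$. The diagonal of $A$ plays no role in these definitions.

We call $A$ {\em monotone} if it is real and symmetric and $a_{ij}\ge a_{i+1,j}$ for all $i<m$ and all $j$. We call $A$ {\em Monge} if its mixed differences
$$
a_{ij}-a_{i+1,j}-a_{i,j+1}+a_{i+1,j+1}\qquad(1\le i,j<m)
$$
are all nonnegative or all nonpositive. Both properties pass to principal submatrices.

For example, the matrix $(\varphi(x_i+x_j))$ is monotone and Monge if $x_1\le\cdots\le x_m$ and $\varphi$ is decreasing and either convex or concave. For $m=4$ and $a_{ij}=\max(6-i-j,0)$ we get
$$
\haf(zJ+A)=(z+3)z+(z+2)z+(z+1)^2=3z^2+7z+1.
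$$

Haglund \cite{Hag} proposed the following statement, known as the monotone hook hafnian conjecture. His formulation also allows one row and the corresponding column not to be monotone. We do not consider that variant.

\begin{conjecture}[Haglund \cite{Hag}]\label{con}
If $A$ is a monotone matrix of even order, then $\haf(zJ+A)$ has only real zeros.
\end{conjecture}

Haglund proved the conjecture for adjacency matrices of threshold graphs, and Visontai \cite{Vis} gave a multivariate generalization of that case. We are not aware of a published proof for a full-dimensional cone of matrices in every order. Our main theorem provides one.

\begin{theorem}\label{main}
Let $A$ be a monotone matrix of order $2n$. If some principal submatrix of $A$ of order $2n-1$ is Monge, then $\haf(zJ+A)$ has only real zeros. In particular, Conjecture \ref{con} holds for all monotone Monge matrices.
\end{theorem}

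Heilmann and Lieb \cite{HL} proved that $\mu_A(x)$ has only real zeros when $A$ is nonnegative. With negative weights this fails: the path with edge weights $1,-1,1$ has matching polynomial $1+x+x^2$. Our second theorem shows that Conjecture \ref{con} is exactly the assertion that monotonicity can replace nonnegativity.

\begin{theorem}\label{HL}
\begin{itemize}
\item[\upshape(i)] Let $A$ be a real symmetric matrix of even order. Then $\haf(zJ+A)$ has only real zeros if and only if $\mu_{A+cJ}(x)$ has only real zeros for every real $c$.
\item[\upshape(ii)] If $A$ is a monotone Monge matrix of any order, with entries of arbitrary signs, then $\mu_A(x)$ has only real zeros.
\end{itemize}
\end{theorem}

The Monge case already contains the theorem of Heilmann and Lieb as a limit; see Remark \ref{remHL}. We do not prove Conjecture \ref{con} for all monotone matrices. The Monge hypothesis is needed in exactly one step of our argument, Lemma \ref{chain}.

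\section{Two tools}

\subsection{Half-planes and arguments}

Let $\HH$ be the open upper half-plane. Let $\RR$ be the set of real polynomials with positive leading coefficient and only real zeros, positive constants included. For $P\in\RR$ with zeros $\xi_1,\ldots,\xi_d$ and $z\in\HH$, put
$$
\theta_P(z)=\sum_{s=1}^d\arg(z-\xi_s),\qquad 0<\arg(z-\xi_s)<\pi.
$$
This is a continuous argument of $P$ on $\HH$. It tends to $d\pi/2$ as $z$ goes to infinity along the imaginary axis.

For polynomials $P$ and $Q$, write $P\preceq Q$ if
$$
\Im\big(P(z)\overline{Q(z)}\big)\le0\quad\text{for all }z\in\HH.
$$
This holds trivially when $P=0$ or $Q=0$. For fixed $Q$, the polynomials $P\preceq Q$ form a convex cone that contains every real multiple of $Q$. The following lemma is standard.

\begin{lemma}\label{arg}
\begin{itemize}
\item[\upshape(i)] A nonzero real polynomial $P$ with $P'\preceq P$ has only real zeros.
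\item[\upshape(ii)] If $P,Q\in\RR$, $P\preceq Q$ and $\deg Q-\deg P\in\{0,1\}$, then $0\le\theta_Q-\theta_P\le\pi$ on $\HH$.
\end{itemize}
\end{lemma}

\pf A zero of $P$ in $\HH$ would be a pole of $P'/P$, near which $\Im(P'/P)$ takes both signs. Since $P$ is real, (i) follows.

In (ii), the continuous function $\theta_Q-\theta_P$ takes its values in $[0,\pi]+2\pi\mathbb{Z}$. Its limit along the imaginary axis is $0$ or $\pi/2$, and $\HH$ is connected.\qed

Below, an {\em open half-plane} is always bounded by a line through the origin. The next lemma is a form of the theorem of Chudnovsky and Seymour \cite{CS} on pairwise compatible polynomials.

\begin{lemma}\label{half}
Let $P_1,\ldots,P_s\in\RR$ have the same degree, and suppose that no convex combination of two of them has a zero in $\HH$. Then, for every $z\in\HH$, the numbers $P_1(z),\ldots,P_s(z)$ lie in an open half-plane.
\end{lemma}

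\pf The set of $z\in\HH$ for which the conclusion holds is open, and it contains all points of large modulus. At a limit point of this set in $\HH$, the values are nonzero and lie in a closed half-plane. If they lay in no open half-plane, each of the two boundary rays would contain one of them. A convex combination of these two values would then vanish. So the set is also closed in $\HH$, and hence equals $\HH$.\qed

\subsection{Hafnians with marked vertices}

Fix a real symmetric matrix $A$ of order $m$. Write $a_j$ for its $j$-th row, $e_j$ for the $j$-th unit vector and $\one$ for the all-ones vector. For $V\subseteq[m]$, let $h(V)$ be the hafnian of the principal submatrix of $zJ+A$ on $V$. By convention, $h(\emptyset)=1$, and $h(V)=0$ if $|V|$ is odd. We abbreviate $V\cup\{j\}$ and $V\setminus\{j\}$ to $V+j$ and $V-j$.

For a list $F=(f_1,\ldots,f_k)$ of vectors of length $m$, define
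$$
h(V;F)=\sum f_1(v_1)\cdots f_k(v_k)\,h\big(V\setminus\{v_1,\ldots,v_k\}\big),
$$
where the sum is over all sequences of distinct vertices $v_1,\ldots,v_k\in V$. We say that $f_c$ {\em marks} $v_c$. The expression is symmetric and multilinear in $f_1,\ldots,f_k$. We write $h(V;F,f)$ when $f$ is appended to $F$, and $F_{-c}$ for the list $F$ without $f_c$.

For example, if $V=\{1,2,3\}$, then
$$
h(V;f)=f(1)(z+a_{23})+f(2)(z+a_{13})+f(3)(z+a_{12}).
$$

We will use four consequences of the definition. In them the vectors of $F$ do not depend on $z$.

\noindent{\bf Fact 1.} Let the vectors of $F$ be nonnegative. Then $h(V;F)\ne0$ if and only if $|V|-k$ is even and the supports of $f_1,\ldots,f_k$ have distinct representatives in $V$. In that case $h(V;F)$ has degree $(|V|-k)/2$ and a positive leading coefficient.

\noindent{\bf Fact 2.} We have $h(V;F,e_j)=h(V-j;F)$ if $j\in V$, and $h(V;F,e_j)=0$ otherwise.

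\noindent{\bf Fact 3.} We have $h(V;F,\one,\one)=2\,\frac{d}{dz}h(V;F)$.

\noindent{\bf Fact 4.} If $j\notin V$, then
$$
h(V+j;F)=h(V;F,z\one+a_j)+\sum_c f_c(j)\,h(V;F_{-c}).
$$
Indeed, $j$ is either matched to a vertex of $V$ or marked by some $f_c$. This is the vertex recursion on which the proof in \cite{HL} is also based.

For $0\le l\le m$, let $L_l$ and $K_l$ be the indicator vectors of $\{1,\ldots,l\}$ and $\{l+1,\ldots,m\}$. We call these vectors {\em steps}. Thus $L_l+K_l=\one$, and $\one$ itself is a step. Every weakly decreasing real vector $b$ can be written as
\begin{equation}\label{dec}
b=b(m)\,\one+\sum_{l=1}^{m-1}\big(b(l)-b(l+1)\big)L_l,
\end{equation}
where the coefficients in the sum are nonnegative.

\section{Proof of Theorems \ref{main} and \ref{HL}}

We deduce both theorems from a stronger statement, in which any number of vertices may be marked by steps. The marks are what makes an induction possible.

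\begin{theorem}\label{strong}
Let $A$ be a monotone matrix of order $m$ whose mixed differences are nonnegative. For every $V\subseteq[m]$, every list $F$ of steps, and all $j\in[m]$ and $0\le k,l\le m$, the following hold.
\begin{itemize}
\item[\upshape(i)] $h(V;F,e_j,\one)\preceq h(V;F)$.
\item[\upshape(ii)] $h(V;F)\in\RR\cup\{0\}$.
\item[\upshape(iii)] $h(V;F,K_l)\preceq h(V;F,L_l)$.
\item[\upshape(iv)] $h(V;F,L_k,K_l)\preceq h(V;F)$.
\end{itemize}
\end{theorem}

Until the end of its proof, $A$ is as in Theorem \ref{strong}. Call $V$ {\em good} if (i)--(iv) hold for $V$ and all $F,j,k,l$. Since $L_l+K_l=\one$, statement (iii) is equivalent to each of the two relations
\begin{equation}\label{iii}
h(V;F,K_l)\preceq h(V;F,\one),\qquad h(V;F,\one)\preceq h(V;F,L_l).
\end{equation}

We first describe the effect of adding one vertex to a good set.

\begin{lemma}\label{add}
Let $U$ be good and let $F$ be a list of steps. Let $b$ be a weakly decreasing real vector, and let $\gamma_c\ge0$ for each $c$. Put
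$$
H=h(U;F,\one),\qquad E=h(U;F,z\one+b)+\sum_c\gamma_c\,h(U;F_{-c}).
$$
Then $H\preceq E$. If $H\neq0$, then $E$ has no zero in $\HH$.
\end{lemma}

\pf We may assume that $H\ne0$. Then $H\in\RR$ by (ii), and
$$
\frac EH=z+\frac{h(U;F,b)}{H}+\sum_c\gamma_c\,\frac{h(U;F_{-c})}{H}.
$$
By \eqref{dec} and \eqref{iii}, the second term has nonnegative imaginary part on $\HH$. By (i),
$$
H=\sum_j f_c(j)\,h(U;F_{-c},e_j,\one)\preceq h(U;F_{-c}),
$$
so the same is true of each term of the last sum. Hence $\Im(E/H)\ge\Im z>0$ on $\HH$, which gives both claims.\qed

In the next four lemmas we assume that every proper subset of $V$ is good.

\begin{lemma}\label{first}
Statements {\upshape(i)} and {\upshape(ii)} hold for $V$.
\end{lemma}

\pf Statement (i) is trivial if $j\notin V$. For $j\in V$, apply Lemma \ref{add} with $U=V-j$, $b=a_j$ and $\gamma_c=f_c(j)$. By Facts 2 and 4 we have $H=h(V;F,e_j,\one)$ and $E=h(V;F)$. This proves (i).

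Now sum (i) over $j$. By Fact 3, the polynomial $P=h(V;F)$ satisfies $P'\preceq P$. Lemma \ref{arg}(i) and Fact 1 give (ii).\qed

Fix a list $F$ of steps, and write $h_i=h(V-i;F)$ for $i\in V$.

\begin{lemma}\label{plane}
For every $z\in\HH$, the values at $z$ of the nonzero polynomials $h_i$ lie in an open half-plane.
\end{lemma}

\pf The nonzero $h_i$ belong to $\RR$ and have the same degree. By Lemma \ref{half}, it is enough to show that $\alpha h_i+\beta h_j$ has no zero in $\HH$ whenever $i\ne j$, both $h_i$ and $h_j$ are nonzero, $\alpha,\beta\ge0$ and $\alpha+\beta=1$.

Let $U=V-i-j$, so that $h_i=h(U+j;F)$ and $h_j=h(U+i;F)$. By Fact 4, $\alpha h_i+\beta h_j$ is the polynomial $E$ of Lemma \ref{add} for
$$
b=\alpha a_j+\beta a_i,\qquad\gamma_c=\alpha f_c(j)+\beta f_c(i).
$$
This settles the case $h(U;F,\one)\ne0$.

Suppose that $h(U;F,\one)=0$. Since $h_i\neq0$, the number $|U|-|F|$ is odd. If the supports of the members of $F$ had distinct representatives in $U$, some vertex would be left over to represent $\one$, contrary to Fact 1. So, by Hall's theorem, there is a sublist $F_0$ such that the union of the supports of its members meets $U$ in a set $U_0$ with $|U_0|<|F_0|$.

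In every nonzero term of $h_i$, the members of $F_0$ must then mark exactly the vertices of $U_0+j$. In every nonzero term of $h_j$, they must mark exactly the vertices of $U_0+i$. Thus $h_i$ and $h_j$ are both positive multiples of $h(U\setminus U_0;F\setminus F_0)$, and the claim follows.\qed

The next lemma is the key step. It compares the polynomial $h_k$ with the sum of all the later polynomials $h_v$, rather than with any one of them.

\begin{lemma}\label{chain}
For every $k\in V$ we have $h(V;F,K_k)\preceq h_k$. Consequently, statement {\upshape(iii)} holds for $V$.
\end{lemma}

\pf Let $W=V-k$, so that $h_k=h(W;F)$. For $v\in W$ with $v>k$, we have $V-v=(W-v)+k$ and $W=(W-v)+v$. Expand $h_v$ at the vertex $k$ and $h_k$ at the vertex $v$ by Fact 4, and subtract. The terms $z\one$ cancel, and Fact 2 gives
\begin{equation}\label{swap}
h_v=h_k+h(W;F,e_v,a_k-a_v)+\sum_c\big(f_c(k)-f_c(v)\big)\,h(W;F_{-c},e_v).
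\end{equation}
Put $d_l=a_l-a_{l+1}$, so that $a_k-a_v=d_k+\cdots+d_{v-1}$. Let $N$ be the number of $v\in W$ with $v>k$. Summing \eqref{swap} over these $v$ yields
\begin{equation}\label{sum}
h(V;F,K_k)=N h_k+\sum_{l=k}^{m-1}h(W;F,K_l,d_l)+\sum_c T_c,
\end{equation}
where
$$
T_c=\sum_{v>k}\big(f_c(k)-f_c(v)\big)\,h(W;F_{-c},e_v).
$$
We check that each term on the right of \eqref{sum} is $\preceq h_k$. This is clear for $Nh_k$.

The vector $d_l$ is nonnegative because $A$ is monotone. It is weakly decreasing because the mixed differences are nonnegative. By \eqref{dec}, it is a nonnegative combination of $L_1,\ldots,L_m$. Hence $h(W;F,K_l,d_l)\preceq h_k$ by (iv) for $W$.

For $T_c$ there are three cases.
\begin{itemize}
\item If $f_c$ is $L_l$ or $K_l$ with $l<k$, then $f_c$ is constant on $\{k,\ldots,m\}$. So $T_c=0$.
\item If $f_c=K_l$ with $l\ge k$, then $T_c=-h(W;F_{-c},K_l)=-h_k$, a real multiple of $h_k$.
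\item If $f_c=L_l$ with $l\ge k$, then $T_c=h(W;F_{-c},K_l)$, while $h_k=h(W;F_{-c},L_l)$. So $T_c\preceq h_k$ by (iii) for $W$.
\end{itemize}
This proves the first assertion.

For the second, fix $z\in\HH$ and put
$$
S_l=h(V;F,K_l)(z)=\sum_{v\in V,\ v>l}h_v(z).
$$
By Lemma \ref{plane}, the nonzero numbers $h_v(z)$ lie in one open half-plane, and so do all their nonempty sums. Measure arguments continuously in this half-plane.

Suppose that $k\geq1$ and $S_k\ne0$. If $k\notin V$ or $h_k=0$, then $S_{k-1}=S_k$. Otherwise the first assertion gives $\arg S_k\le\arg h_k(z)$, and $S_{k-1}=S_k+h_k(z)$. In both cases $S_{k-1}\neq0$ and $\arg S_k\le\arg S_{k-1}$.

It follows that $\arg S_l\le\arg S_0$ whenever $S_l\ne0$. The two arguments differ by less than $\pi$, so $\Im(S_l\overline{S_0})\le0$. This is the first relation in \eqref{iii}.\qed

\begin{lemma}\label{last}
Statement {\upshape(iv)} holds for $V$.
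\end{lemma}

\pf Put
$$
P=h(V;F),\qquad X=h(V;F,L_k,K_l),
$$
$$
P_L=h(V;F,L_k,\one),\qquad P_K=h(V;F,K_l,\one).
$$
We may assume that $X\ne0$. By Fact 1 and Lemma \ref{first}, all four polynomials belong to $\RR$, and $X$, $P_L$ and $P_K$ have degree $\deg P-1$.

Summing (i) over the supports of $L_k$ and $K_l$ gives $P_L\preceq P$ and $P_K\preceq P$. By Lemma \ref{chain}, we may apply \eqref{iii} to the lists $(F,L_k)$ and $(F,K_l)$. This gives $X\preceq P_L$ and $P_K\preceq X$. Lemma \ref{arg}(ii) now shows that
$$
\theta_P-\pi\le\theta_{P_K}\le\theta_X\le\theta_{P_L}\le\theta_P
$$
on $\HH$. Therefore $X\preceq P$.\qed

\noindent{\bf Proof of Theorem \ref{strong}.} The empty set is good. By Lemmas \ref{first}, \ref{chain} and \ref{last}, a set is good as soon as all its proper subsets are. Induction on $|V|$ finishes the proof.\qed

\noindent{\bf Proof of Theorem \ref{main}.} For a matrix $A$ of order $m$, let $\tilde A$ be the matrix with entries $-a_{m+1-i,\,m+1-j}$. Passing from $A$ to $\tilde A$ preserves monotonicity and reverses the signs of the mixed differences. For $m=2n$ we have
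$$
\haf(zJ+\tilde A)=(-1)^n\,\haf(-zJ+A).
$$
We may therefore assume that deleting some index $j$ from $A$ leaves a matrix $B$ with nonnegative mixed differences.

Apply Theorem \ref{strong} to $B$, and let $U$ be its whole index set. The restriction $b$ of $a_j$ to $U$ is weakly decreasing, and
$$
\haf(zJ+A)=h(U;z\one+b).
$$
Since $|U|$ is odd, $h(U;\one)\ne0$. By Lemma \ref{add} with $F$ empty, the real polynomial $\haf(zJ+A)$ has no zero in $\HH$. So all its zeros are real.\qed

For the proof of Theorem \ref{HL} we use a theorem of Laguerre (see \cite{PS}): if $\nu>0$ and the real polynomial $\sum_jc_jz^j$ has only real zeros, then so does $\sum_jc_jz^j/\Gamma(j+\nu)$.

We also use two classical properties of a real polynomial $\sum_jc_jx^j$ with $c_0\ne0$ and only real zeros. If $c_k=0$, then $c_{k-1}c_{k+1}\le0$. If $c_{k-1}=c_k=0$, then $c_{k+1}=0$.

\noindent{\bf Proof of Theorem \ref{HL}.} Expanding the products in the definition gives
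\begin{align}
\haf(zJ+A)&=\sum_k m_k(A)\,(2n-2k-1)!!\,z^{n-k}&&\text{if }m=2n,\label{even}\\
h([m];\one)&=\sum_k m_k(A)\,(2n-2k+1)!!\,z^{n-k}&&\text{if }m=2n+1.\label{odd}
\end{align}
Apply Laguerre's theorem with $\nu=1/2$ or $\nu=3/2$, rescale $z$, and reverse the coefficients. We find that $\mu_A$ has only real zeros whenever the left side of \eqref{even} or \eqref{odd} does.

Applied to $A+cJ$, this proves the ``only if'' part of (i). It also proves (ii). Indeed, $\mu_{\tilde A}(x)=\mu_A(-x)$, so we may assume that the mixed differences are nonnegative and use Theorem \ref{strong}(ii).

For the converse in (i), let $m=2n$ and put $g_k(c)=m_k(A+cJ)$. This polynomial has degree $k$, and
$$
g_k'=\binom{2n-2k+2}{2}\,g_{k-1}.
$$
We show by induction that every $g_k$ has only real zeros. This is clear for $k\le1$. Suppose it holds for some $k$ with $1\le k<n$, and put $g=g_{k+1}$.

Let $\xi$ be a zero of $g'$. Then $\xi$ is real and $g_k(\xi)=0$. The two properties above, applied to $\mu_{A+\xi J}$, show that either $g(\xi)=0$ or $g(\xi)g''(\xi)<0$. So every zero of $g'$ that is not a zero of $g$ is simple and is a strict local maximum of $|g|$.

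In particular, $|g|$ has no positive local minimum on the real line. Hence $g$ has a real zero, $g'$ vanishes exactly once between consecutive distinct real zeros of $g$, and $g'$ does not vanish beyond the extreme ones. Counting multiplicities, $g$ has exactly one more real zero than $g'$, that is, $k+1$ real zeros. Since $g_n(z)=\haf(zJ+A)$, the proof is complete.\qed

\begin{remark}\label{remHL}
\upshape Theorem \ref{main} implies the Heilmann--Lieb theorem. Let $w$ be a positive symmetric matrix of order $N$, and let $R\ge N$ have the same parity as $N$. Put $\lambda_i=\lambda^{N+1-i}$, and define a symmetric matrix $A$ of order $N+R$ by
$$
a_{ij}=w_{ij}\lambda_i\lambda_j\ \ (i,j\le N),\qquad a_{ij}=\lambda_i\ \ (i\le N<j),\qquad a_{ij}=0\ \ (i,j>N).
$$
For large $\lambda$ this matrix is monotone and Monge. With $s=(R-N)/2$, we have
$$
\lim_{\lambda\to\infty}\frac{\haf(zJ+A)}{\lambda_1\cdots\lambda_N}
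=\sum_k m_k(w)\,\frac{R!}{2^{s+k}(s+k)!}\,z^{s+k}.
$$
Divide by the term with $k=0$, set $z=Rx$, and let $R\to\infty$. The limit is $\mu_w(x)$, which has only real zeros by Hurwitz's theorem. Nonnegative weights follow by one more limit.
\end{remark}

\end{document}
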